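# Consistent Majoritarian Rules: The Median Rule Without Ensembles and Kemeny's Rule Without Neutrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The median rule turns logically inconsistent majorities into a consistent collective judgment; on rankings it is Kemeny's rule. Nehring and Pivato characterized it by consistency, continuity, and an efficiency axiom imposed on ensembles of elections. We determine whether efficiency within a single election is enough. It is enough, for every set of feasible outcomes, whenever the ballots can produce majority margins in every direction, and a much weaker axiom already suffices. It is not enough in general, as an agenda with five issues shows. We also prove that, for at least four alternatives, the consistent and continuous Condorcet ranking rules are exactly the Kemeny rules with positive weights on pairs of alternatives.

## 1 Introduction

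When a group votes on logically connected questions, the majority answers may contradict one another, and then some majority has to be overruled [7]. The median rule selects the feasible outcomes that minimize the sum of the overruled margins. For rankings this is Kemeny's rule [4], for partitions it is the usual method of consensus clustering [2], and for committees elected from approval ballots it is multiwinner approval voting.

We work in the following model. There is a set of yes/no issues, a set of feasible outcomes, and a set of admissible ballots. A rule maps each collection of ballots to a set of tied winning outcomes. It is *consistent* if, whenever two electorates have winners in common, exactly those outcomes win in their union.

Young and Levenglick [16] showed that Kemeny's rule is the only neutral and consistent ranking rule that satisfies a Condorcet condition. Their argument relies on the symmetry among the alternatives, which a general agenda does not have. Nehring and Pivato [12] gave a characterization for general agendas based on *supermajority efficiency* [11], the principle that smaller majorities should yield to larger ones. However, they impose this principle on *ensembles*: if the rule decides several elections separately, then the list of outcomes must be efficient for the combined agenda. Majorities are thus compared across elections that have nothing to do with each other.

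This raises the question whether the median rule is characterized by the same axioms imposed on one election at a time. The difficulty is that supermajority efficiency says nothing when one large majority stands against several small ones, so every such trade-off has to come from consistency alone. We answer the question in both directions.

Our main result covers all *McGarvey contexts*, those in which the ballots can produce margins in every direction. They include rankings, partitions, and every agenda with unrestricted ballots. In each of them, a consistent and supermajority efficient rule selects only median outcomes, and with continuity it is the median rule. The proof uses only a small part of efficiency, which concerns outcomes that overrule a single majority.

Our second result shows that the assumption on the context cannot be weakened to full dimensionality of the ballots. We give a propositional agenda on which a rule other than the median rule satisfies all three axioms.

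Our third result removes neutrality from the setting of Young and Levenglick. For at least four alternatives, a consistent and continuous rule that returns the majority ranking whenever one exists must be Kemeny's rule with fixed positive weights on the pairs. For three alternatives this is false.

Section 2 presents the model and the basic geometry of consistent rules. Section 3 proves a rigidity theorem for this geometry, from which Section 4 derives the characterizations. Related work is discussed in Section 5, and Section 6 lists open questions.

## 2 Judgment Aggregation and Consistent Rules

### 2.1 Preliminaries

Let $K$ be a finite set of issues. A *view* is a vector in $\{-1,1\}^K$. A *context* is a pair $(X,Y)$ of nonempty sets of views, the feasible outcomes and the admissible ballots. A *profile* is a nonzero function $P\colon Y\to\mathbb N$ that counts the voters submitting each ballot, so anonymity is built into the model. Profiles are added pointwise. The *margin vector* of $P$ is
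$$\mu(P)=\sum_{y\in Y}P(y)\,y .$$
A *rule* $F$ assigns a nonempty set $F(P)\subseteq X$ to each profile.

A view $x$ *overrules* issue $k$ at $\mu\in\mathbb R^K$ if $x_k\mu_k<0$; the size of the overruled majority is $|\mu_k|$. We write $O_x$ for the closed orthant of vectors at which $x$ overrules nothing, $D(x,y)$ for the set of issues on which $x$ and $y$ differ, and $e_k$ for the $k$-th unit vector.

**Definition 2.1.** For positive weights $\lambda=(\lambda_k)_{k\in K}$, the *weighted median rule* $\mathrm{Med}_\lambda$ selects the outcomes $x\in X$ that maximize $\sum_k\lambda_kx_k\mu_k(P)$. Equivalently, it minimizes the weighted sum of the sizes of the overruled majorities. The *median rule* $\mathrm{Med}$ has all weights equal to $1$.

**Definition 2.2 (Nehring and Pivato [10]).** A context is *McGarvey* if $0$ lies in the interior of the convex hull of $Y$.

In a McGarvey context, every rational vector has a positive multiple that is the margin vector of a profile. Indeed, a small rational multiple of it is a rational convex combination of ballots.

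### 2.2 Examples of Contexts

**Rankings.** The issues are the pairs of $m$ alternatives, and $X=Y$ is the set of linear orders. This context is McGarvey by McGarvey's theorem [8]. We call $\mathrm{Med}_\lambda$ a *weighted Kemeny rule*.

**Partitions.** The issues ask whether two items belong to the same block, and $X=Y$ is the set of partitions. The cone generated by $Y$ contains the all-ones vector, its negative, and every $e_k$. Hence it is the whole space and the context is McGarvey.

**Unrestricted ballots.** If $Y=\{-1,1\}^K$, then the context is McGarvey for every $X$. This covers approval-based elections of committees under arbitrary feasibility constraints.

### 2.3 Axioms

Let $o_q(x)$ be the number of majorities of size at least $q$ that $x$ overrules in a given profile. We say that $x$ *dominates* $y$ if $o_q(x)\le o_q(y)$ for all $q>0$, with strict inequality for some $q$.

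**Definition 2.3.** A rule $F$ satisfies:

1. *consistency* if $F(P+Q)=F(P)\cap F(Q)$ whenever this intersection is nonempty;
2. *continuity* if, for all $P$ and $Q$, we have $F(nP+Q)\subseteq F(P)$ for all large $n$;
3. *supermajority efficiency* if it never selects an outcome dominated by another outcome;
4. the *weakest-link property* if $y\notin F(P)$ whenever some $x\in X$ overrules at most one majority and $y$ overrules a majority larger than any that $x$ overrules;
5. the *Condorcet property* if $F(P)=\{x\}$ whenever $x\in X$ and $\mu(P)$ lies in the interior of $O_x$.

Property 3 implies property 4, which implies property 5. Every weighted median rule satisfies properties 1, 2, and 5. The median rule also satisfies property 3, because the total size of the majorities overruled by $x$ is $\int_0^\infty o_q(x)\,dq$.

**Example 2.4.** Consider rankings of $a,b,c,d$ with the following margins: $a$ beats $b$ by $6$, $b$ beats each of $c$ and $d$ by $4$, each of $c$ and $d$ beats $a$ by $10$, and $c$ ties with $d$. The ranking $bcda$ overrules one majority of size $6$, whereas $cdab$ overrules two majorities of size $4$. Neither is dominated. Theorem 4.1 will show that a consistent and supermajority efficient rule must nevertheless reject $cdab$.

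### 2.4 Basic Features of Consistent Rules

A consistent rule with the Condorcet property divides the space of margins into convex regions.

**Definition 2.5.** A *majoritarian cover* is a family $(C_x)_{x\in X}$ of closed convex cones that cover $\mathbb R^K$, have pairwise disjoint interiors, and satisfy $O_x\subseteq C_x$.

Each $C_x$ has nonempty interior and is therefore the closure of its interior. In particular, $C_x$ does not meet the interior of any other cone of the cover. The next lemma is proved in the appendix.

**Lemma 2.6.** *Let $F$ be a consistent rule with the Condorcet property in a McGarvey context. There is a majoritarian cover such that $x\in F(P)$ implies $\mu(P)\in C_x$. If $F$ is continuous, then the converse implication holds as well.*

**Lemma 2.7.** *For distinct outcomes $x,y$ and a majoritarian cover, there is a nonzero vector $n$ such that $n\cdot\mu\ge0$ on $C_x$ and $n\cdot\mu\le 0$ on $C_y$. It satisfies $n_kx_k\ge0$ for all $k$ and vanishes outside $D(x,y)$.*

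*Proof.* The two cones have nonempty disjoint interiors, so a hyperplane through the origin separates them. The inclusions $O_x\subseteq C_x$ and $O_y\subseteq C_y$ give $n_kx_k\ge0\ge n_ky_k$ for all $k$. ∎

## 3 Rigidity of Majoritarian Covers

The winning regions of a weighted median rule are
$$M^\lambda_x=\Big\{\mu:\ \sum_k\lambda_k(x_k-y_k)\mu_k\ge0\ \text{ for all } y\in X\Big\}.$$
Their extreme rays come from the facets of the convex hull of $X$, which can be very complicated. In this section we show that a cover is already determined by its behavior on a family of simple vectors.

We say that a set $J\subseteq K$ *determines* $x\in X$ if no other outcome agrees with $x$ on $J$.

**Definition 3.1.** A majoritarian cover is *$\lambda$-balanced* if, whenever $J$ determines $x$ and $j\notin J$, we have
$$\sum_{k\in J}\frac{x_k}{\lambda_k}e_k-\frac{x_j}{\lambda_j}e_j\in C_x .$$

Informally, an outcome that is forced by some majorities withstands one opposing majority of the same weighted size.

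**Theorem 3.2.** *Every $\lambda$-balanced majoritarian cover satisfies $C_x=M_x^\lambda$ for all $x\in X$.*

Multiplying the $k$-th coordinate by $\lambda_k$ preserves all orthants and reduces the theorem to unit weights. So, for the rest of this section, we fix a cover that is balanced for unit weights. We write $x_J$ for the vector that equals $x$ on $J$ and $0$ elsewhere. We first show that no majority is overruled needlessly, even on the boundary of a cone.

**Lemma 3.3.** *If $w,z\in X$ and $\mu\in O_w\cap C_z$, then $\mu\in O_z$.*

*Proof.* Take a counterexample with $|D(w,z)|$ as small as possible, and let $k$ be an issue that $z$ overrules at $\mu$. Then $k\in D(w,z)$. Put $A=K\setminus D(w,z)$ and $J=A\cup\{k\}$.

Adding vectors of $O_z$ keeps $\mu$ in $C_z$. In this way we can cancel the entries of $\mu$ on $D(w,z)\setminus\{k\}$ and make its entries on $A$ nonzero. So we may assume that $\mu$ has exactly the signs of $w$ on $J$ and vanishes elsewhere.

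If some outcome $w'\ne w$ agrees with $w$ on $J$, then $\mu\in O_{w'}$ and $D(w',z)\subsetneq D(w,z)$. This contradicts minimality, so $J$ determines $w$.

It follows that $w_J\pm e_l\in C_w$ for every issue $l$. For $l\in J$ both vectors lie in $O_w$. For $l\notin J$ one lies in $O_w$ and the other lies in $C_w$ by balance. Thus $w_J$ is an interior point of $C_w$. So is $\mu$, being the sum of a positive multiple of $w_J$ and a vector of $O_w$. This contradicts $\mu\in C_z$. ∎

*Proof of Theorem 3.2.* We prove by induction on $|D(x,y)|$ that, for all distinct $x,y\in X$,
$$(x-y)\cdot\mu\ge0\qquad\text{for all }\mu\in C_x. \tag{1}$$
Fix $x$ and $y$, and assume (1) for all pairs that differ on fewer issues. By negating issues, we may assume that $x$ is the all-ones vector. Put $D=D(x,y)$ and $A=K\setminus D$. Let $B$ be the set of outcomes that agree with $x$ on $A$, and let $n$ be given by Lemma 2.7. Thus $n$ is nonnegative and supported on $D$.

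Suppose that (1) fails. Then it fails at an interior point $\mu^0$ of $C_x$, where $n\cdot\mu^0>0$. The restriction $\nu^0$ of $\mu^0$ to $D$ therefore lies in the convex set
$$V=\Big\{\nu\in\mathbb R^D:\ n\cdot\nu>0>\sum_{k\in D}\nu_k\Big\}.$$
Since $V$ is nonempty, $n$ is not constant on $D$. Choose $i,j\in D$ with $n_i>n_j$, and choose $\varepsilon>0$ so small that
$$\nu^1=e_i-(1+\varepsilon)e_j\in V .$$
For $T>0$, let $S$ be the segment from $\nu^0+Tx_A$ to $\nu^1+Tx_A$. We claim that $S\subseteq C_x$ when $T$ is large. This follows from four observations.

(a) The first endpoint lies in $C_x$, because it is $\mu^0$ plus a vector of $O_x$.

(b) The segment misses $C_y$, because $n$ is positive on it.

(c) The segment misses $C_z$ for every outcome $z\notin B$. Indeed, $x_A\notin C_z$ by Lemma 3.3, the cone $C_z$ is closed, and $S/T$ converges uniformly to $x_A$.

(d) For $z\in B\setminus\{x,y\}$, the segment misses $C_x\cap C_z$. Indeed, $D(x,z)$ and $D(z,y)$ are proper subsets of $D$. By induction, each point $\mu$ of $C_x\cap C_z$ satisfies $x\cdot\mu\ge z\cdot\mu\ge y\cdot\mu$. On $S$, however, $x\cdot\mu<y\cdot\mu$.

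By (b), (c), and (d), the segment is the disjoint union of two closed sets: its intersection with $C_x$, and its intersection with the union of the remaining cones. The first is nonempty by (a). As $S$ is connected, the claim follows.

In particular, $\nu^1+Tx_A\in C_x$. By induction, $(x-z)\cdot\nu^1\ge0$ for all $z\in B\setminus\{y\}$. If such a $z$ had $z_j=-1$, this product would be at most $2-2(1+\varepsilon)<0$. Hence $y$ is the only member of $B$ whose $j$-th entry is $-1$; that is, $A\cup\{j\}$ determines $y$. Balance, applied to this set and the issue $i$, gives
$$x_A-e_j+e_i\in C_y .$$
Therefore $n_i-n_j\le0$, contrary to the choice of $i$ and $j$. This proves (1).

We have shown that each $C_x$ is contained in the corresponding median region $M_x$. The interior of $M_x$ misses every other median region, and hence every other cone of the cover. So it is contained in $C_x$, and taking closures gives $C_x=M_x$. ∎

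## 4 Axiomatic Characterizations

We now apply Theorem 3.2 twice. In the first application the weights are supplied by the axioms. In the second they have to be recovered from the rule.

### 4.1 The Weakest Link and the Median Rule

**Theorem 4.1.** *Consider a McGarvey context and a consistent rule $F$ with the weakest-link property. Then $F(P)\subseteq\mathrm{Med}(P)$ for every profile $P$. If $F$ is also continuous, then $F=\mathrm{Med}$.*

*Proof.* Take the cover from Lemma 2.6. Suppose that $J$ determines $x$ and that $j\notin J$. For rational $\varepsilon>0$, consider a profile whose margin vector is a positive multiple of
$$(1+\varepsilon)x_J-x_je_j .$$
The outcome $x$ overrules only $j$. Every other outcome overrules an issue of $J$, on which the majority is larger. Hence $x$ is the unique winner and the displayed vector lies in $C_x$. Letting $\varepsilon\to0$ shows that the cover is balanced for unit weights. Both statements now follow from Theorem 3.2 and Lemma 2.6. ∎

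**Corollary 4.2.** *In every McGarvey context, the median rule is the only rule that is consistent, continuous, and supermajority efficient.*

Continuity only governs ties: breaking the ties of the median rule by a fixed order preserves the other two axioms. Note also that no symmetry of the agenda or of the rule is assumed. Equal treatment of the issues is a consequence of the axioms.

**Remark.** Nehring and Pivato allow real-valued weights on ballots and use upper hemicontinuity. Our proofs apply in that model with real vectors in place of rational ones, and upper hemicontinuity implies our form of continuity.

### 4.2 Full-Dimensional Ballots Are Not Enough

One might hope that Corollary 4.2 extends to all contexts in which the convex hull of $Y$ is full-dimensional. It does not, even if ballots and outcomes obey the same constraints.

**Theorem 4.3.** *There is a context with $X=Y$ and a full-dimensional convex hull in which a consistent, continuous, and supermajority efficient rule sometimes selects no median outcome.*

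*Proof.* The issues are three independent propositions $p,q,r$, together with
$$s=p\wedge q\wedge r\qquad\text{and}\qquad t=\neg p\wedge q\wedge r .$$
Let $X=Y$ consist of the eight consistent views. The functions $1,p,q,r,pqr,(1-p)qr$ are linearly independent on $\{0,1\}^3$, so the convex hull is full-dimensional. Every profile satisfies
$$\mu_s\le\min(\mu_p,\mu_q,\mu_r)\qquad\text{and}\qquad \mu_t\le-\mu_p .$$

Let $F$ be the weighted median rule with weight $2$ on $p$ and weight $1$ elsewhere. It is consistent and continuous. Write $c(x)$ for the total size of the majorities that $x$ overrules, and $c'(x)$ for the weighted total. They differ only if $x$ overrules $p$.

Suppose that $y\in F(P)$ is dominated by $x$. Then $c(x)<c(y)$ but $c'(x)\ge c'(y)$, so $x$ overrules $p$ and $y$ does not. Negating $p$ and exchanging $s$ with $t$ is a symmetry of the context and of $F$. We may therefore assume that $\mu_p>0$, that $x$ rejects $p$, and that $y$ accepts it.

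If $x$ rejects $q$ or $r$, then changing only its answer on $p$ gives an outcome $x'$ with $c'(x')<c(x)<c(y)=c'(y)$. This is impossible. So $x$ accepts $q$, $r$, and $t$. Since $\mu_t<0$, it overrules both $p$ and $t$. By dominance, $y$ also overrules at least two issues, and these lie among $q,r,s$.

We now find a cheaper outcome that accepts $p$. If $\mu_q,\mu_r>0>\mu_s$, then each of $q,r,s$ can be overruled alone, and overruling just one of the issues overruled by $y$ is cheaper. Otherwise some outcome overrules nothing. Indeed, if $\mu_s\ge0$ we accept $q$, $r$, and $s$. If $\mu_s<0$ and, say, $\mu_q\le0$, we reject $q$ and $s$ and follow the majority on $r$. In all cases $y\notin F(P)$, a contradiction. Thus $F$ is supermajority efficient.

Finally, consider $10$ voters with view $(\neg p,q,r)$, $7$ with view $(p,q,\neg r)$, and $7$ with view $(p,\neg q,r)$. The margins on $p,q,r,s,t$ are $4,10,10,-24,-4$. The first view has $c=8$ and $c'=12$. The other two have $c=c'=10$, and every remaining outcome has $c\ge14$. So the median rule selects the first view and $F$ selects the other two. ∎

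In this context a majority on $p$ is never weighed against a single other majority in a way that would reveal its weight. McGarvey contexts always contain such comparisons where they are needed.

### 4.3 The Condorcet Property and Weighted Kemeny Rules

For rankings we can dispense with the weakest-link property and describe all the rules that remain.

**Theorem 4.4.** *For $m\ge4$ alternatives, a ranking rule is consistent, continuous, and has the Condorcet property if and only if it is a weighted Kemeny rule.*

Only the forward direction needs proof. Fix a rule $F$ with the three properties and its cover from Lemma 2.6. We write $\mu(a,b)=-\mu(b,a)$ for the margin of $a$ over $b$, and $[ab]$ for the vector with $\mu(a,b)=1$ and all other pairs tied.

**Lemma 4.5.** *Suppose that $a$ immediately precedes $b$ in $x$, and that $y$ is obtained by swapping them. Let $H=\{\mu:\mu(a,b)=0\}$. Then $\mu(a,b)\ge0$ on $C_x$, and $C_x\cap H=C_y\cap H$.*

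*Proof.* The first statement is Lemma 2.7. For the second, note that the convex set $C_x\cap H$ has nonempty interior relative to $H$, so its rational points are dense in it. Let $\mu$ be such a point. Choose a rational $\nu$ such that both $\nu$ and $\mu+\nu$ lie in $O_x\cap H=O_y\cap H$. Take profiles $P$ and $Q$ with margin vectors $N\mu$ and $N\nu$, for some $N>0$.

By Lemma 2.6, $x\in F(P)\cap F(Q)$ and $y\in F(P+Q)$. Consistency gives $y\in F(P)$, so $\mu\in C_y$. The reverse inclusion follows by symmetry. ∎

**Lemma 4.6.** *For all distinct $a,b,c$ there are $\alpha,\beta,\gamma>0$ such that*
$$r^{abc}=\alpha[ab]+\beta[bc]+\gamma[ca]$$
*lies in $C_x$ for every ranking $x$ that agrees with two of the arcs $ab$, $bc$, $ca$.*

*Proof.* Let $\Delta$ be the triangle with vertices $[ab]$, $[bc]$, $[ca]$, and let $\alpha,\beta,\gamma$ be its barycentric coordinates. Two rankings that order $a,b,c$ alike are connected by adjacent swaps of other pairs. By Lemma 4.5, the set $C_x\cap\Delta$ thus depends only on how $x$ orders these three alternatives. We denote it by $\Delta(bca)$, and so on, and we may take $a,b,c$ to be consecutive in $x$.

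By Lemma 4.5, we have $\alpha=\gamma=0$ on $\Delta(bac)$, $\alpha=\beta=0$ on $\Delta(cba)$, and $\beta=\gamma=0$ on $\Delta(acb)$. So these three sets contain only vertices of $\Delta$. The closed sets $\Delta(bca)$, $\Delta(cab)$, $\Delta(abc)$ contain the sides $\alpha=0$, $\beta=0$, $\gamma=0$, respectively, and therefore cover $\Delta$. Label the vertices $[bc]$, $[ca]$, $[ab]$ by these sets, in this order. Each vertex lies in its own set, and each side lies in the set of one of its endpoints. By the Knaster–Kuratowski–Mazurkiewicz lemma [5], the three sets have a common point.

It remains to see that this point is interior. By Lemma 4.5, a point of $\Delta(bca)$ with $\beta=0$ belongs to $\Delta(cba)$, and one with $\gamma=0$ belongs to $\Delta(bac)$. Hence every boundary point of $\Delta$ in $\Delta(bca)$ has $\alpha=0$. By cyclic symmetry, a common point on the boundary would have $\alpha=\beta=\gamma=0$, which is impossible. ∎

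Fix one such vector for each directed triangle. The next lemma is the only place where a fourth alternative is needed.

**Lemma 4.7.** *If $m\ge4$, there are positive weights $\lambda_{ab}=\lambda_{ba}$ such that every $r^{abc}$ is a positive multiple of*
$$\frac{[ab]}{\lambda_{ab}}+\frac{[bc]}{\lambda_{bc}}+\frac{[ca]}{\lambda_{ca}} .$$

*Proof.* With $\alpha,\beta,\gamma$ as in Lemma 4.6, put $R_a(b,c)=\gamma/\alpha$. Take distinct $a,b,c,d$, and let $x$ and $y$ be rankings that begin with $abcd$ and $bcda$ and agree afterwards. By Lemma 2.7, their cones are separated by a nonzero functional
$$n_b\,\mu(a,b)+n_c\,\mu(a,c)+n_d\,\mu(a,d).$$
For $(u,v)\in\{(b,c),(c,d),(b,d)\}$, each of $x$ and $y$ agrees with two arcs of the triangle $a\to u\to v\to a$. The functional therefore vanishes at $r^{auv}$, which means that $n_u=R_a(u,v)\,n_v$. It follows that all three coefficients are nonzero and that
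$$R_a(b,c)\,R_a(c,d)=R_a(b,d). \tag{2}$$

Comparing (2) with the same identity for $c$ and $d$ exchanged gives $R_a(c,d)R_a(d,c)=1$. Consequently $R_a(b,c)=w_a(b)/w_a(c)$ for some positive function $w_a$.

By definition, $R_a(b,c)R_b(c,a)R_c(a,b)=1$. So $g(a,b)=w_a(b)/w_b(a)$ satisfies
$$g(a,b)g(b,a)=1\qquad\text{and}\qquad g(a,b)g(b,c)g(c,a)=1 .$$
Hence $g(a,b)=t_b/t_a$ for some positive numbers $t_a$. The weights $\lambda_{ab}=t_aw_a(b)$ are symmetric and satisfy $R_a(b,c)=\lambda_{ab}/\lambda_{ac}$, as required. ∎

*Proof of Theorem 4.4.* We check that the cover is balanced for the weights of Lemma 4.7. Write $\langle ab\rangle=[ab]/\lambda_{ab}$. Let $x=a_1a_2\cdots a_m$, and let $J$ determine $x$. Then $J$ contains every pair of consecutive alternatives, so a pair outside $J$ has the form $\{a_s,a_t\}$ with $s+1<t$. We have
$$\sum_{u=s+1}^{t-1}\Big(\langle a_sa_u\rangle+\langle a_ua_{u+1}\rangle+\langle a_{u+1}a_s\rangle\Big)=\sum_{u=s}^{t-1}\langle a_ua_{u+1}\rangle+\langle a_ta_s\rangle .$$
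Each summand on the left lies in $C_x$ by Lemmas 4.6 and 4.7. Adding the terms for the remaining pairs of $J$, which lie in $O_x$, gives the vector of Definition 3.1. Theorem 3.2 and Lemma 2.6 now yield $F=\mathrm{Med}_\lambda$. ∎

**Corollary 4.8.** *For $m\ge4$, Kemeny's rule is the only rule in Theorem 4.4 that is neutral, that is, commutes with renaming the alternatives.*

*Proof.* At margins proportional to $[ab]+[bc]+[ca]$, the winners overrule exactly one arc, of minimum weight. Neutrality makes the set of winners invariant under rotating $a,b,c$. So the three weights in every triangle are equal, and $\lambda$ is constant. ∎

The bound $m\ge4$ in Theorem 4.4 cannot be lowered.

**Example 4.9.** For three alternatives, take non-proportional weight vectors $\lambda$ and $\lambda'$. Let $F$ use $\mathrm{Med}_{\lambda'}$ when the strict majorities form the cycle $a\to c\to b\to a$, and $\mathrm{Med}_\lambda$ otherwise. The two rules agree whenever there is no cycle.

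The rankings $abc$, $bca$, $cab$ have the winning regions $M^\lambda_x$, and the other three rankings have the regions $M_x^{\lambda'}$. These regions are closed, so $F$ is continuous. On each of these convex cones $F$ coincides with a single weighted Kemeny rule, so $F$ is consistent. It also has the Condorcet property. It is not a weighted Kemeny rule, because its behavior on either cycle determines the weights up to a common factor.

## 5 Related Work

The representation of a consistent rule by convex cones, and the separation of these cones by hyperplanes, go back to Young [14]. Myerson [9] and Pivato [13] developed the method for abstract sets of ballots. Lemmas 2.6 and 2.7 adapt it to our setting.

The closest result is that of Nehring and Pivato [12], who characterize the median rule under regularity conditions on the context. Corollary 4.2 removes their ensemble axiom in all McGarvey contexts, and Theorem 4.3 shows that it cannot be removed in every full-dimensional context. Their work also treats issues with prescribed unequal weights, which our efficiency axioms do not address. The median procedure itself has a long history in consensus theory [1, 2].

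For rankings, the closest result is that of Young and Levenglick [16], from whom we take the use of cyclic triples to locate ties. They assume neutrality and a differently formulated Condorcet condition, but not continuity, so neither theorem contains the other. Further characterizations of Kemeny's rule are due to Young [15], Can and Storcken [3], and Lederer [6]. These also assume neutrality. To our knowledge, the consistent Condorcet ranking rules had not been determined without it.

## 6 Conclusion

In a McGarvey context, a consistent rule that overrules the smaller of two directly conflicting majorities has no freedom left, apart from ties: it must add up margins. For rankings of at least four alternatives, respecting transitive majorities already forces a consistent and continuous rule to be additive, and only the weights remain free.

Two questions remain. First, which contexts outside the McGarvey class satisfy Corollary 4.2? Second, for which agendas other than rankings does the Condorcet property force a weighted median rule? By Theorem 3.2, the latter amounts to asking when the cover of every such rule is balanced for a single weight vector.

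## A Appendix

*Proof of Lemma 2.6.* For $x\in X$, let
$$G_x=\{t\,\mu(P):\ t\in\mathbb Q_{>0},\ x\in F(P)\},$$
and let $C_x$ be the closure of $G_x$. By construction, $x\in F(P)$ implies $\mu(P)\in C_x$.

By consistency, the profiles in which $x$ wins are closed under addition. Hence $G_x$ is closed under addition and positive rational scaling, and $C_x$ is a convex cone. Since the context is McGarvey, every rational vector lies in some $G_x$, so the finitely many closed sets $C_x$ cover $\mathbb R^K$. By the Condorcet property, $G_x$ contains every rational interior point of $O_x$, so $O_x\subseteq C_x$.

Suppose that the interiors of $C_x$ and $C_y$ meet, and take a rational point $\nu$ in both. The open set $\nu-\operatorname{int}O_x$ meets the interior of $C_x$, and hence meets $G_x$. Thus, for some $N>0$,
$$N\nu=\mu(P_1)+\mu(P_2),\qquad x\in F(P_1),\qquad \mu(P_2)\in\operatorname{int}O_x .$$
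Put $P=P_1+P_2$. If $Z$ is a profile with $\mu(Z)=0$, then $F(P_2+Z)=\{x\}$ by the Condorcet property, and so $F(P+Z)=\{x\}$ by consistency.

In the same way we obtain a profile $Q$ for $y$. After replicating profiles, we may assume that $\mu(P)=\mu(Q)=N\nu$ and that some profile $R$ has $\mu(R)=-N\nu$. Both $Q+R$ and $P+R$ have zero margins, so
$$\{x\}=F(P+Q+R)=\{y\}.$$
Thus distinct cones have disjoint interiors, and they form a majoritarian cover.

Finally, suppose that $F$ is continuous and that $\mu(P)\in C_x$. Choose a profile $Q$ whose margin vector is interior to $O_x$. For every $n$, the margin vector of $nP+Q$ is interior to $C_x$ and therefore lies in no other cone. Hence $F(nP+Q)=\{x\}$ for all $n$, and continuity gives $x\in F(P)$. ∎
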